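\documentclass[aps,pra,letterpaper,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm,upgreek}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Separating Thermal Phase Fluctuations from Coupling in Narrow Superfluid Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from superfluid hydrodynamics, we show how to measure the thermal correlation length of two concentric superfluid rings without knowing how they are coupled. A persistent current in the reference ring multiplies the distribution of one component of the relative phase by an exact exponential factor. The exponent gives the correlation length for any strength and any functional form of the coupling. When the phonons are quantized, this equality becomes a pair of rigorous bounds that again contain no coupling parameter. We also solve the coupled cut-ring model and prove that tunneling across the cut cannot by itself flatten the phase auto-correlation between offsets $\pi/2$ and $\pi$, whereas inter-ring tunneling can. These results remove the assumption of independent rings from phase-fluctuation thermometry of ring circuits.
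\end{abstract}

\maketitle

\section{Introduction}

Thermal phonons limit the distance over which an elongated superfluid stays coherent~\cite{Petrov}. In a ring, the ratio of this correlation length to the circumference decides whether the gas behaves as a single condensate~\cite{Mathey}. The correlation length is proportional to the density divided by the temperature, so it is also a thermometer. An interferometric measurement of it needs a second superfluid nearby, however, and tunneling between the two suppresses the fluctuations being measured.

Sabharwal \textit{et al.}~\cite{Sabharwal} met this difficulty in an experiment on concentric rings of $^6$Li pairs. They found that coherence grows with density and with inter-ring coupling, and falls when the outer ring is cut. They extracted correlation lengths and a temperature of 52(2)~nK from a model of independent, uniform rings with classical phonons. Two questions were left open. The effect of density could not be separated from that of coupling. In addition, the auto-correlation showed a plateau beyond an offset of $\pi/2$, which they conjectured to come from coupling between the rings and across the cut.

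For straight channels, coupling has been included both in the harmonic approximation~\cite{Whitlock} and through the classical sine-Gordon transfer operator~\cite{Grisins}. Betz \textit{et al.}\ used phase correlations to find the temperature when the coupling is known, or the reverse~\cite{Betz}. Later analyses fit both together~\cite{Schweigler}, or learn the parameters of candidate Hamiltonians from the data~\cite{Ott}. All of these methods need a parametric form for the coupling energy. That form is uncertain in a unitary Fermi gas with atoms inside the barrier.

This work gives a determination of the correlation length that needs no such form. In the simplest case the rings are uniform, the inner ring has winding number $w$, and the outer ring, of radius $R_2$ and correlation length $l_2$, has a narrow cut. Let $\Delta$ be the relative phase accumulated on going around the ring from one side of the cut to the other. We show that its classical distribution obeys
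\begin{equation}\label{headline}
\frac{P_w(\Delta)}{P_w(-\Delta)}=\exp\left(\frac{w\,l_2}{R_2}\,\Delta\right)
\end{equation}
for every time-reversal-symmetric coupling. The general result covers arbitrary density profiles and asymmetric couplings, and extends to two-sided bounds when quantum fluctuations are included.

The principle that a known change in energy makes the logarithm of a ratio of histograms linear is due to Bennett and Crooks~\cite{Bennett,Crooks}, and has an equilibrium form for broken symmetries~\cite{Gaspard}. Related cold-atom thermometers use density fluctuations~\cite{ZhouHo} or work distributions read out by an impurity qubit~\cite{Johnson}. Our contribution is to show that quantized circulation supplies an exactly known force on a variable that the interferogram records, whatever the coupling, and to bound the quantum corrections at finite force. Sec.~\ref{methods} defines the model and the proposed measurement. Sec.~\ref{theory} contains the derivations, and Sec.~\ref{results} gives their consequences and limitations. The work is analytical, and we report no new data or simulations.

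\section{Model and Methods}\label{methods}

We label the inner and outer rings by $j=1,2$. Ring $j$ has radius $R_j$, phase $\phi_j(\theta)$, and one-dimensional superfluid density $n_j(\theta)$ of pairs of mass $m_p$. With $\beta=1/k_BT$, its angular stiffness and local correlation length~\cite{Mathey,Sabharwal} are
\begin{equation}\label{lengths}
\kappa_j=\frac{\hbar^2n_j}{m_pR_j},\qquad
l_j=\frac{2\hbar^2n_j}{m_pk_BT}=2R_j\beta\kappa_j .
\end{equation}
We write $\tilde l_j=l_j/2\pi R_j$. The interferometer records the relative phase $\phi=\phi_1-\phi_2$, and the energy of a phase configuration is
\begin{equation}\label{energy}
E=\frac12\int_0^{2\pi}\left(\kappa_1\phi_1'^2+\kappa_2\phi_2'^2\right)d\theta+V[\phi].
\end{equation}

The inner ring is connected, with $\kappa_1>0$ and $\phi_1(2\pi)-\phi_1(0)=2\pi w$. The outer ring is either connected with the same winding number, or cut. A cut ring occupies an arc with free ends, and $\kappa_2=0$ outside that arc. We assume thermal equilibrium in the trap frame at fixed $w$, so phase slips in a connected ring are neglected. Averages are written $\langle\cdot\rangle_w$.

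The coupling $V$ is any continuous functional of $\phi$ that is bounded below and unchanged by $\phi\to\phi+2\pi$. It may be nonuniform or nonlocal, and may contain higher Josephson harmonics or a drag term proportional to $\phi'^2$. For a cut of zero width it may also include tunneling across the cut, because the ends of the outer ring differ in phase by $2\pi w-\Delta$, where $\Delta=\phi(2\pi)-\phi(0)$.

Classical phase fluctuations have the weight $e^{-\beta E}$. To include quantum fluctuations we use the Hamiltonian
\begin{equation}\label{ham}
H=H_\nu+E,\qquad H_\nu=\frac12\sum_j\int u_j\,\delta\nu_j^2\,d\theta .
\end{equation}
Here $\nu_j$ is the number of pairs per radian, its fluctuation $\delta\nu_j$ is conjugate to $\phi_j$, and $u_j=\partial\mu_j/\partial\nu_j>0$, with $\mu_j$ the pair chemical potential.

As usual in hydrodynamics, a short-distance cutoff is understood. The phases live on a finite angular grid, with gradients and stiffnesses on its bonds, and configurations that differ by a uniform $2\pi$ shift of either ring are identified. The identities and inequalities that lead to the thermometer hold on every grid, so we write sums as integrals.

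\subsection{Proposed Measurement Procedure}\label{procedure}

Define the total stiffness, the outer ring's share of it, and its harmonic mean by
\begin{equation}
\kappa=\kappa_1+\kappa_2,\quad p=\frac{\kappa_2}{\kappa},\quad
\frac1{\bar\kappa}=\int_0^{2\pi}\frac{d\theta}{2\pi\kappa}.
\end{equation}
The quantity to be determined is
\begin{equation}\label{Lambda}
\Lambda\equiv\beta\bar\kappa=\left[\int_0^{2\pi}\frac{d\theta/\pi}{l_1/R_1+l_2/R_2}\right]^{-1}.
\end{equation}
If the superfluid density profiles are known up to one common factor, then $p$ is known and $\Lambda$ fixes both correlation lengths. The absolute density then gives $T$.

Each unwrapped phase profile is reduced to the single number
\begin{equation}\label{X}
X=\int_0^{2\pi}p(\theta)\,\phi'(\theta)\,d\theta .
\end{equation}
Data are taken at the same density and temperature in two circulation states, $w$ and $w-m$ with $m\geq1$. These can be prepared by phase imprinting~\cite{Kumar}. From the two data sets one forms
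\begin{equation}\label{Psi}
\Psi(s)=\ln\langle e^{sX}\rangle_{w-m}+\ln\langle e^{-sX}\rangle_{w}.
\end{equation}
We will show that, classically, the positive zero of $\Psi$ is exactly $m\Lambda$. The only excluded geometry is a pair of connected rings with constant $p$, for which $X$ vanishes identically.

For uniform rings with a sharp cut, $X=p\Delta$. The need to resolve the edges of a cut can be avoided by using connected rings whose densities are modulated so that $p=p_0+p_1\cos\theta$. Then
\begin{equation}\label{dipole}
X=p_1\int_0^{2\pi}\phi(\theta)\sin\theta\,d\theta
\end{equation}
involves only the longest wavelength in the system.

Suppose that the extracted profile is $\phi$ convolved with an even kernel, plus a static distortion, plus noise independent of $\phi$, all three being the same in both states. The convolution multiplies Eq.~\eqref{dipole} by the first Fourier coefficient of the kernel, which can be divided out. This coefficient is $0.98$ for a Gaussian blur of rms width $0.2$~rad. The static distortion adds a constant to $X$, which cancels in $\Psi$. Noise $\eta$ in $X$ adds $\ln\langle e^{s\eta}\rangle+\ln\langle e^{-s\eta}\rangle$ to $\Psi$, and can be subtracted once it is calibrated.

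\section{Phase fluctuations in coupled superfluid rings}\label{theory}

In this section we first relate the different circulation states to one another, classically and then quantum mechanically. We then compute the auto-correlation function and derive two inequalities for it.

Let $a(\theta)=\int_0^\theta(\bar\kappa/\kappa)\,d\theta'$, so that $a(2\pi)=2\pi$. This is the phase profile of a steady current, familiar from Leggett's bound on the superfluid fraction~\cite{Leggett}. Adding $wa(\theta)$ to \emph{both} phases maps the configurations of winding zero one-to-one onto those of winding $w$. The map is a translation, and it leaves $\phi$, $V[\phi]$, $X$ and $H_\nu$ unchanged. Since $\kappa_1\phi_1'+\kappa_2\phi_2'=\kappa(\phi_1'-p\phi')$, it changes the energy by
\begin{equation}
w\bar\kappa\int_0^{2\pi}(\phi_1'-p\phi')\,d\theta+\frac{w^2}{2}\int_0^{2\pi}\frac{\bar\kappa^2}{\kappa}\,d\theta .
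\end{equation}
The unobserved phase $\phi_1$ drops out, because its winding before the shift is zero. The Hamiltonian at winding $w$ is therefore unitarily equivalent to
\begin{equation}\label{force}
H_w=H_0-w\bar\kappa X+\pi\bar\kappa w^2 ,
\end{equation}
and the same relation holds for $E$. Each quantum of circulation acts on $X$ as a static force $\bar\kappa$, for any $V$.

In the classical limit we can also integrate out the unobserved phase. With $v=\phi_1'-p\phi'$, the integrand of Eq.~\eqref{energy} is $\kappa v^2+\kappa_1p\,\phi'^2$, and the winding constraint reads $\int v\,d\theta=2\pi w-X$. Without the constraint, $\int v\,d\theta$ would be Gaussian with variance $2\pi/\Lambda$. Hence
\begin{align}\label{weight}
P_w[\phi]\propto\exp\Big\{&-\frac\beta2\int\kappa_1p\,\phi'^2d\theta-\beta V[\phi]\nonumber\\
&-\frac{\Lambda}{4\pi}(X-2\pi w)^2\Big\}.
\end{align}
The last term is absent for two open channels. It appears because the inner ring is closed.

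In the quantum problem $X$ does not commute with $H$. The relevant measure of this is the number
\begin{equation}\label{C}
C=[X,[H,X]]=\int(u_1+u_2)\,p'(\theta)^2\,d\theta ,
\end{equation}
which does not involve $V$. For any real force $F$, let $Z=\Tr e^{-\beta H}$ and $Z_F=\Tr e^{-\beta(H-FX)}$. We claim that for $0\le t\le\beta$,
\begin{equation}\label{trace}
\Tr\left(e^{-\beta H}e^{tFX}\right)\le e^{CF^2t^3/24}\,Z^{1-t/\beta}Z_F^{\,t/\beta}.
\end{equation}
At $t=\beta$ and second order in $F$, this is the known bound on the difference between a variance and a static susceptibility~\cite{Harris,FalkBruch}. We need it at finite $F$ because circulation is quantized. The proof applies the Gaussian domination method of Fr\"ohlich, Simon and Spencer~\cite{FSS} along imaginary time.

Collect the phases on the grid into a vector $\bm\phi$. Then $H_\nu=-\frac12\nabla\cdot U\nabla$ with a constant positive matrix $U$, while $X=\bm\xi\cdot\bm\phi$ and $C=\bm\xi\cdot U\bm\xi$. Divide imaginary time into $N$ steps $\epsilon=\beta/N$, and suppose that $t=k\epsilon$ with $k=2r+1$ odd. The Trotter approximation to the left side of Eq.~\eqref{trace} is
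\begin{equation}\label{trotter}
\int e^{tFX_0}\prod_{i\ \mathrm{mod}\ N}\Gamma(\bm\phi_{i+1}-\bm\phi_i)\,e^{-\epsilon E(\bm\phi_i)}\,d\bm\phi_i ,
\end{equation}
where $X_i=\bm\xi\cdot\bm\phi_i$ and $\Gamma$ is the Gaussian kernel of $e^{-\epsilon H_\nu}$, with covariance $\epsilon U$. Summation by parts spreads the source over $k$ steps:
\begin{equation}\label{parts}
tX_0=\epsilon\sum_{|i|\le r}X_i-\epsilon\sum_ib_i(X_{i+1}-X_i).
\end{equation}
Here $b_i=-b_{-i-1}=r-i$ for $0\le i<r$, and the other $b_i$ vanish, so that $\sum_ib_i^2=k(k^2-1)/12$.

The first sum in Eq.~\eqref{parts} replaces $E$ by $E-FX$ on $k$ of the steps. The second is absorbed by completing the square,
\begin{equation}
\Gamma(\mathbf z)\,e^{\alpha\bm\xi\cdot\mathbf z}=e^{\epsilon C\alpha^2/2}\,\Gamma(\mathbf z-\epsilon\alpha U\bm\xi),
\end{equation}
with $\alpha=-\epsilon Fb_i$. This identity survives the sum over uniform $2\pi$ shifts of either ring, since they do not change $X$. The product of the prefactors is at most $e^{CF^2t^3/24}$.

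What remains of Eq.~\eqref{trotter} is $\Tr\prod_iW_iY_i$, where each $W_i$ is a unitary translation that commutes with $H_\nu$. On $k$ steps $Y_i$ is the positive operator
\begin{equation}
Y(F)=e^{-\epsilon H_\nu/2}e^{-\epsilon(E-FX)}e^{-\epsilon H_\nu/2},
\end{equation}
and on the others it is $Y(0)$. H\"older's inequality for traces, $|\Tr\prod_{i=1}^NA_i|\le\prod_i(\Tr|A_i|^N)^{1/N}$~\cite{Simon}, bounds this remainder by
\begin{equation}
[\Tr Y(0)^N]^{1-k/N}\,[\Tr Y(F)^N]^{k/N}.
\end{equation}
The potential $E$ is continuous and grows at least quadratically in all noncompact directions, so the Trotter approximations converge to the corresponding traces~\cite{Simon}. Multiplying $k$ and $N$ by increasing odd integers proves Eq.~\eqref{trace} for a dense set of $t/\beta$. Continuity gives the rest.

We now turn to the classical correlation function at $w=0$, which is the quantity measured in Ref.~\cite{Sabharwal}. Take uniform rings in the continuum with a cut of zero width, set $x=\theta/2\pi$, and choose ordinary tunneling,
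\begin{equation}\label{tunnel}
\beta V=-h\int_0^1\cos\phi\,dx-J\cos\Delta,\qquad h,J\ge0 .
\end{equation}
Here $h$ couples the rings and $J$ couples the ends of the cut. For $x<x'$ and a scaled offset $d$, define
\begin{align}
G(x,x')&=\langle\cos[\phi(x')-\phi(x)]\rangle_0,\nonumber\\
g(d)&=\frac1{1-d}\int_0^{1-d}G(x,x+d)\,dx .
\end{align}

Let $D_j=1/\tilde l_j$, $D=D_1+D_2$ and $\gamma=D_1/(2D_2D)$. Eq.~\eqref{weight} then describes a Brownian path with generator $D\partial_\phi^2$, weighted by $e^{-\beta V-\gamma\Delta^2/2}$. The part of this weight that depends on the endpoints is proportional to $\int\rho(q)e^{iq\Delta}dq$, where
\begin{equation}
\rho(q)=\sum_{k\in\mathbb Z}I_k(J)\,e^{-(q-k)^2/2\gamma}
\end{equation}
and the $I_k$ are modified Bessel functions. By the Feynman--Kac formula, the rest is propagated by the operator $-D\partial_\phi^2-h\cos\phi$, as in Ref.~\cite{Grisins}. On the functions $e^{i(q+k)\phi}$ this operator is a tridiagonal matrix $M_q$, with diagonal entries $D(q+k)^2$ and off-diagonal entries $-h/2$. The factor $e^{i[\phi(x')-\phi(x)]}$ changes $q$ to $q+1$ between $x$ and $x'$. Averaging over $\phi(0)$ selects the $00$ entry, and we obtain
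\begin{widetext}
\begin{equation}\label{exactG}
G(x,x')=\frac{\int\rho(q)\left[e^{-xM_q}\,e^{-(x'-x)M_{q+1}}\,e^{-(1-x')M_q}\right]_{00}dq}{\int\rho(q)\left[e^{-M_q}\right]_{00}dq}.
\end{equation}
\end{widetext}
For $h=J=0$ the integrals are Gaussian, and they give the independent-ring formula of Ref.~\cite{Sabharwal},
\begin{equation}\label{indep}
g_{\rm ind}(d)=e^{-D_1d(1-d)-D_2d}.
\end{equation}

The dependence of $G$ on the parameters follows from Ginibre's duplication argument~\cite{Ginibre}, in the form used for Gaussian fields by Fr\"ohlich and Park~\cite{FrohlichPark}. At $w=0$ the weight $e^{-\beta E}$ is a centered Gaussian multiplied by $\exp\sum_ah_a\cos L_a$, with $h_a\ge0$ and $L_a$ linear in the phases. (The uniform phases are given a Gaussian weight whose width is sent to infinity at the end.) Write two independent copies of the phases as $A+B$ and $A-B$. Under the Gaussian weight, $A$ and $B$ are independent and identically distributed. The remaining weight is
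\begin{equation}\label{dup}
\exp\Big[2\sum_ah_a\cos L_a(A)\cos L_a(B)\Big].
\end{equation}
For any linear form $L$, the two copies of $\cos L$ differ by $-2\sin L(A)\sin L(B)$, and those of $L^2$ differ by $4L(A)L(B)$. A covariance is half the mean product of two such differences. On expanding Eq.~\eqref{dup}, each term becomes the square of an integral over $A$, with a coefficient of fixed sign. Thus
\begin{equation}\label{ginibre}
\Cov(\cos L,\cos\hat L)\ge0,\qquad\Cov(\cos L,\hat L^2)\le0 .
\end{equation}
This argument does not require uniform rings.

Finally, we prove that without inter-ring tunneling
\begin{equation}\label{witness}
g(1/2)\le g(1/4)^{4/3}\qquad(h=0)
\end{equation}
for all $D_1$, $D_2$ and $J\geq0$. When $h=0$, the path $\phi(x)-\phi(0)-x\Delta$ is a Brownian bridge independent of $\Delta$, and $\Delta$ has the weight $e^{-\Delta^2/4D_2+J\cos\Delta}$. Therefore $g(d)=e^{-Dd(1-d)}c(d)$, where
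\begin{align}
c(d)&=\langle\cos(d\Delta)\rangle_0=S(d)/S(0),\nonumber\\
S(d)&=\sum_{k\in\mathbb Z}\frac{I_k(J)}{I_0(J)}\,e^{-D_2(k+d)^2}.
\end{align}
The bridge factor satisfies Eq.~\eqref{witness} with equality, so it remains to show that $c(1/2)\le c(1/4)^{4/3}$.

For $D_2\ge9/2$, the bounds $0\le I_k\le I_0$ give $S(0)\le1.03$, $S(1/2)\le2.01e^{-D_2/4}$ and $S(1/4)\ge e^{-D_2/16}$. Hence
\begin{equation}
\frac{c(1/2)^3}{c(1/4)^4}=\frac{S(1/2)^3S(0)}{S(1/4)^4}\le8.4\,e^{-D_2/2}<1 .
\end{equation}

For $D_2\le9/2$, we use the tangent-line bound $c^{4/3}\ge(4c-1)/3$. It then suffices to show that $\langle Q\rangle_0\ge0$, where, with $z=\cos(\Delta/4)$,
\begin{equation}
Q=\frac{4z-1}3-\cos\frac\Delta2=2(1-z)\left(z+\frac13\right).
\end{equation}
This function satisfies $Q\ge-8/3$ everywhere, $Q\ge0$ for $|\Delta|\le2\pi+4/3$, and $Q\ge3/5$ for $\pi\le|\Delta|\le2\pi$. For each $\alpha\in[0,\pi]$, group together the values $|\Delta|=\alpha$ and $|\Delta|=2\pi k\pm\alpha$ with $k\ge1$. They share the same factor $e^{J\cos\Delta}$.

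We measure weights within a group relative to the point $2\pi-\alpha$, which contributes at least $3/5$. The point $\alpha$ contributes a nonnegative amount. The point $2\pi+\alpha$ can contribute negatively only if $\alpha>4/3$, and its weight is then $e^{-2\pi\alpha/D_2}\le e^{-16\pi/27}<0.16$. The points with $k\ge2$ have total weight at most $2\sum_{k\ge2}e^{-\pi^2k(k-1)/D_2}<0.03$. Each group therefore contributes at least $3/5-(8/3)(0.19)>0$, which completes the proof of Eq.~\eqref{witness}.

\section{Results}\label{results}

Our main result follows from Eq.~\eqref{force}. In the classical limit, for every coupling $V$ and every density profile,
\begin{equation}\label{main}
\ln\frac{P_w(X)}{P_{w-m}(X)}=m\Lambda X+\text{const}.
\end{equation}
The coupling can narrow the two histograms, skew them, or give them several peaks, but it cannot change this slope. Normalization of the two distributions gives $\Psi(m\Lambda)=0$. Since $\Psi$ is strictly convex and $\Psi(0)=0$, this is its only positive zero. The correlation lengths are thus obtained from Eq.~\eqref{Lambda} without fitting any coupling parameter, which is the separation left open in Ref.~\cite{Sabharwal}.

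For uniform rings with an impenetrable cut of angular width $2\pi f$, let $\Delta$ be the relative phase accumulated along the arc. Then
\begin{equation}
\Lambda X=\frac{\pi\tilde l_2\,\Delta}{1+f\kappa_2/\kappa_1}.
\end{equation}
The geometry of Ref.~\cite{Sabharwal} has $\kappa_2/\kappa_1=1/2$ and $2\pi f=0.24$, so the denominator is $1.02$. If $V[-\phi]=V[\phi]$, then $P_0(X)$ is even, and Eq.~\eqref{main} gives $P_w(X)/P_w(-X)=e^{2w\Lambda X}$. At $f=0$ this is Eq.~\eqref{headline}. A single circulating state then suffices, provided that the static offset of $X$ is known.

Phase profiles at $w=0$ alone cannot do the same job. In Eq.~\eqref{weight}, multiply both stiffnesses by any $\lambda\in(0,1)$, and move the remaining fraction $1-\lambda$ of the two quadratic terms into $V$. The new $V$ is admissible and $P_0[\phi]$ is unchanged, yet both correlation lengths are shorter by the factor $\lambda$. Any analysis of one non-circulating ensemble must therefore restrict the form of the coupling.

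Quantum fluctuations turn the condition $\Psi(m\Lambda)=0$ into two inequalities. Apply Eq.~\eqref{trace} to $H_{w-m}$ with $F=m\bar\kappa$ and to $H_w$ with $F=-m\bar\kappa$, taking $t=s/m\bar\kappa$. The partition functions cancel in the product of the two averages. They also cancel when the Golden--Thompson inequality $Z_F\le\Tr(e^{-\beta H}e^{\beta FX})$~\cite{GT} is applied in the same way. We obtain
\begin{equation}\label{quantum}
\Psi(m\Lambda)\ge0,\qquad\Psi(s)\le\frac{Cs^3}{12m\bar\kappa}\quad(0\le s\le m\Lambda).
\end{equation}
It follows that, at every temperature and for every coupling,
\begin{equation}\label{bracket}
s_-\le m\Lambda\le s_+,
\end{equation}
where
\begin{align}
s_-&=\inf\{s>0:\Psi(s)\ge0\},\nonumber\\
s_+&=\inf\{s>0:\Psi(s)>Cs^3/12m\bar\kappa\}.
\end{align}
Both limits are read from the measured curve $\Psi$. The upper one also needs $C/\bar\kappa$, for which any upper estimate will do. It is infinite if $\Psi$ never crosses the cubic, as can happen deep in the quantum regime or for a sharp cut, where $C$ grows with the cutoff. A smooth $p(\theta)$ keeps $C$ finite.

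The width of this interval can be found explicitly when $X$ is the coordinate of one harmonic mode of frequency $\omega$. With $y=\beta\hbar\omega/2$,
\begin{equation}
\Psi(s)=\frac{C\coth y}{2\hbar\omega}\,s^2-\frac{m\bar\kappa C}{(\hbar\omega)^2}\,s ,
\end{equation}
and therefore
\begin{equation}
\frac{s_-}{m\Lambda}=\frac{\tanh y}y,\qquad\frac{s_+}{m\Lambda}=1+\frac{y^4}{45}+O(y^6).
\end{equation}
At $s=m\Lambda$ the ratio of $\Psi$ to its upper bound is $3(y\coth y-1)/y^2$. This tends to one as $y\to0$, so the constant $1/12$ in Eq.~\eqref{quantum} cannot be lowered. Even at $\hbar\omega=k_BT$, the two limits are $0.924$ and $1.002$ times the true value. The Fermi energies of Ref.~\cite{Sabharwal} suggest a sound speed of roughly 13~mm/s, or $\hbar\omega\approx k_B\times10$~nK for the lowest mode at a radius of 10~$\upmu$m. At 52~nK and weak coupling, this estimate gives an interval narrower than 1\%.

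The cost of using a single mode is statistical. Suppose that $X$ is classical and Gaussian with variance $\sigma^2$, and put $\zeta=m\Lambda\sigma$. With $N_{\rm im}$ images split equally between the two states, the sample value of $\Psi(m\Lambda)$ has asymptotic variance $4(e^{\zeta^2}-1)/N_{\rm im}$. The slope of $\Psi$ there is $m\Lambda\sigma^2$, so
\begin{equation}
\frac{\delta\Lambda}\Lambda\simeq\frac2{\zeta^2}\sqrt{\frac{e^{\zeta^2}-1}{N_{\rm im}}}.
\end{equation}
The minimum is $2.5/\sqrt{N_{\rm im}}$, at $\zeta^2\approx1.6$, and 10\% precision takes about 600 images. The modulation depth in Eq.~\eqref{dipole} can be chosen to reach this optimum. For constant $\kappa$, $V=0$ and small $p_1$, Eq.~\eqref{weight} gives $\zeta^2\simeq\pi m^2\Lambda p_1^2/[p_0(1-p_0)]$. With 2000 superfluid pairs at 52~nK in the geometry of Ref.~\cite{Sabharwal}, $\Lambda\approx2.7$ and $p_0=1/3$. The states $w=\pm1$ with $p_1=0.1$ then give $\zeta^2\approx1.5$.

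The remaining results concern the non-circulating configurations that have already been measured. The derivative of $G$ with respect to $h$ or $J$ is a covariance of the first type in Eq.~\eqref{ginibre}. Its derivative with respect to $\beta\kappa_j$ is minus one half of a covariance of the second type. Closing the cut at zero winding amounts to adding $\lambda\Delta^2$ to the energy and letting $\lambda\to\infty$. Hence $G$ cannot decrease when the density is raised, when either coupling is strengthened, or when the cut is closed. The three trends seen in Ref.~\cite{Sabharwal} therefore hold at all parameters of the nonlinear model.

In particular, $g\ge g_{\rm ind}$. Inverting Eq.~\eqref{indep} at any offset, with the ratio $D_1/D_2$ known, can only overestimate the correlation length. Ordinary tunneling thus biases a temperature obtained in this way downward. Once $\Lambda$ is known from Eq.~\eqref{main}, Eq.~\eqref{exactG} can be used to fit $h$ and $J$ alone.

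We can also decide which coupling is able to produce a plateau. By Eq.~\eqref{witness}, if $h=0$ then $-\ln g$ grows by at least one third between the offsets $\pi/2$ and $\pi$, however strongly the ends of the cut are coupled. For example, a value of $0.30$ at $\pi/2$ must fall below $0.21$ at $\pi$. The exponent $4/3$ is optimal, since equality is approached as $D_2\to0$.

Inter-ring tunneling does violate this bound. Set $J=0$ and lengthen the rings, so that $D_1$, $D_2$ and $h>0$ grow in proportion. The weight $\rho$ concentrates at $q=0$, where the lowest eigenvalue of $M_q$ is minimal and nondegenerate. For fixed $0<x<x'<1$, each exponential in Eq.~\eqref{exactG} is then dominated by its lowest eigenvector. It follows that
\begin{equation}
g(d)\to\left(\int_0^{2\pi}\psi_0(\phi)^2\cos\phi\,d\phi\right)^2
\end{equation}
for every $0<d<1$, where $\psi_0$ is the normalized periodic ground state of $-D\partial_\phi^2-h\cos\phi$. This is the long-distance value found for straight channels in Ref.~\cite{Grisins}. It is less than one, and it is positive because the ground-state eigenvalue is negative. A constant in this range violates Eq.~\eqref{witness}.

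Of the two mechanisms proposed in Ref.~\cite{Sabharwal}, inter-ring tunneling is therefore necessary for such a plateau within this model, and tunneling across the cut is not. Eq.~\eqref{witness} is a test for inter-ring tunneling with no adjustable parameter. Before it is applied to data, phase-extraction noise and the spread of pair numbers within a bin must be accounted for, because both can also flatten $g$.

All of these statements are made within the hydrodynamic model of Eqs.~\eqref{energy} and \eqref{ham}. That model omits terms that mix density and phase fluctuations, which matter near the critical temperature, and any appreciable azimuthal superflow in the region between the rings. The procedure also assumes reliable preparation of $w$ and a linear readout that is the same in both states. Expansion can distort the extracted phase~\cite{Murtadho}, so the readout would have to be calibrated. The predicted linearity of Eq.~\eqref{main} offers a partial check of these assumptions. We cannot give a corrected value for the 52~nK estimate, since that requires data with a circulating reference ring.

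\section{Conclusions}

We have shown that circulation in a reference ring exerts an exactly known force on one measurable component of the relative phase. Comparing two circulation states then gives the thermal correlation length for arbitrary coupling and arbitrary density profiles. The determination is exact for classical phonons, and becomes a rigorous interval when they are quantized. For ordinary tunneling we also obtained the exact auto-correlation of a cut ring coupled to a connected one, proved the observed trends, and showed that a plateau requires tunneling between the rings.

A direct experimental test would be to repeat the measurement while lowering the inter-ring barrier at fixed density and temperature. The apparent correlation length from the independent-ring fit should grow, while the slope in Eq.~\eqref{main} should stay constant.

\end{document}
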